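\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\ga}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\bfC}{\mathbf C}
\newcommand{\bfR}{\mathbf R}
\newcommand{\bfP}{\mathbf P}
\DeclareMathOperator{\Ric}{Ric}
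\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\tr}{tr}

\title[Coupled extremal Sasaki metrics]{The Yau-Tian-Donaldson correspondence for coupled extremal Sasaki metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study coupled extremal metrics on compact Sasaki manifolds. They include extremal Sasaki metrics, the coupled constant scalar curvature K\"ahler metrics of Datar and Pingali, and the coupled Sasaki-Ricci solitons of Futaki and Zhang. We first show that they are unique modulo automorphisms, and exist exactly when a coupled K-energy is coercive. Secondly we show that their existence is equivalent to uniform K-stability relative to a maximal torus. The Reeb vector field is arbitrary, and no regular Sasaki structure is assumed to exist.
\end{abstract}

\maketitle

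\section{Introduction}

Futaki and Zhang \cite{FZ} brought the coupled K\"ahler-Einstein metrics of Hultgren and Witt Nystr\"om \cite{HWN} and the coupled solitons of Hultgren \cite{Hul} into Sasaki geometry. They found obstructions of Matsushima and Futaki type, settled existence in the toric case, and left the uniqueness of solitons open. In this paper we prove uniqueness, and characterize existence by a stability condition, on every compact Sasaki manifold. We do so for a larger system, which requires no assumption on the first Chern class.

We first recall the K\"ahler case. Following Datar and Pingali \cite{DP}, K\"ahler forms $\omega_0,\dots,\omega_k$ on a compact complex manifold are coupled constant scalar curvature K\"ahler (cscK) metrics if their volume forms agree up to constant factors and
$\tr_{\omega_0}(\Ric(\omega_0)-\omega_1-\dots-\omega_k)$ is constant. For $k=0$ the existence problem is now understood. Chen and Cheng \cite{CC} deduced existence from coercivity of the K-energy. After the work of C. Li \cite{Li}, Boucksom and Jonsson \cite{BJ} and Darvas and Zhang \cite{DZ}, Trusiani \cite{Tr1} proved the equivalence with uniform K-stability; see also \cite{Tr2}. For $k\ge1$, the papers \cite{FS} of Futaki and Shi show that existence implies coercivity and uniform K-stability. To our knowledge the converse was known only in the K\"ahler-Einstein setting, where it is due to Fujita and Hashimoto \cite{FH} in terms of Ding stability.

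Now let $S$ be a compact connected Sasaki manifold of dimension $2m+1$, $m\geq1$, with Reeb vector field $\xi$ and contact form $\eta$. Let $T$ be a maximal compact torus of holomorphic automorphisms of the cone $C(S)$ containing the Reeb flow, with Lie algebra $\ft$ and complexification $T^c$. All metrics in this paper are $T$-invariant. Put $\gamma_0=[\frac12d\eta]$. We fix basic K\"ahler classes $\gamma_1,\dots,\gamma_k$, where $k\ge0$, and vector fields $W_\ga\in\ft$ which are Hamiltonian for $\gamma_\ga$, $1\le\ga\le k$. We call basic K\"ahler forms $\omega_\ga\in\gamma_\ga$, $0\le\ga\le k$, \emph{coupled extremal metrics} if
\begin{equation}\label{eq}
e^{h_1}\omega_1^m=\dots=e^{h_k}\omega_k^m=\omega_0^m,\qquad
\tr_{\omega_0}\Big(\Ric^T(\omega_0)-\sum_{\ga=1}^k\omega_\ga\Big)=h_Z .
\end{equation}
Here $h_\ga$ is a Hamiltonian of $W_\ga$ with respect to $\omega_\ga$, and $h_Z$ is the value of the contact form of $\omega_0$ on some $Z\in\ft$. The vector field $Z$ is determined by the data, and we call it the extremal vector field.

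The solutions of \eqref{eq} are the critical points of a coupled K-energy $\cM$, see section 2. In section 5 we attach to each test configuration a Donaldson-Futaki invariant, given by intersection numbers of basic classes, and a reduced norm. The data are \emph{uniformly K-stable relative to $T$} if the invariant is bounded below by a fixed positive multiple of the norm.

\begin{theorem}\label{main}
For every compact Sasaki manifold $S$ and all data $(\gamma_\ga,W_\ga)$ the following are equivalent.
\begin{enumerate}
\item There exist coupled extremal metrics.
\item The coupled K-energy is coercive modulo $T^c$.
\item The data are uniformly K-stable relative to $T$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{unique}
Any two solutions of \eqref{eq} differ by an element of $T^c$.
\end{theorem}

We single out three cases. The first is $k=0$.

\begin{corollary}\label{cor1}
A compact Sasaki manifold admits an extremal Sasaki metric with the given Reeb vector field and complex cone if and only if it is uniformly K-stable relative to $T$. This metric has constant scalar curvature if and only if $Z\in\bfR\xi$.
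\end{corollary}
\noindent
K-stability of irregular Sasaki manifolds was introduced by Collins and Sz\'ekelyhidi, who solved the Sasaki-Einstein case \cite{CS}. For constant scalar curvature, the equivalence of existence and properness is due to W. He \cite{He}. Jubert and Pan \cite{JP} recently characterized extremal Sasaki metrics by weighted K-stability when the Sasaki cone contains a regular Reeb vector field. Corollary \ref{cor1} removes this hypothesis, which fails for most links of weighted homogeneous singularities.

\begin{corollary}\label{cor2}
Let $(X,L)$ be a polarized manifold, $\gamma_0=2\pi c_1(L)$, and let $\gamma_1,\dots,\gamma_k$ be arbitrary K\"ahler classes. There exist $T$-invariant coupled cscK metrics in these classes if and only if $Z\in\bfR\xi$ and the data $(\gamma_\ga,0)$ are uniformly K-stable relative to $T$.
\end{corollary}
\noindent
This is the uniform version of the correspondence proposed in \cite{DP}.

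\begin{corollary}\label{cor3}
Let $2\pi c_1^B(S)=\gamma_1+\dots+\gamma_k$. There exist $T$-invariant coupled Sasaki-Ricci solitons with vector fields $W_1,\dots,W_k$ if and only if the invariant $\Fut_{W_1,\dots,W_k}$ of \cite{FZ} vanishes on $\ft$ and the data are uniformly K-stable relative to $T$. They are unique modulo $T^c$.
\end{corollary}

\begin{remark}
Our test configurations are the transverse analogues of those of Dervan and Ross \cite{DeR} and of \cite{FS}. For irregular $\xi$ they are not literally the affine degenerations of \cite{CS}, and we do not compare the two notions. We make no claim about K-stability without uniformity.
\end{remark}

The proof of (3)$\Rightarrow$(2) follows the variational scheme of Berman, Boucksom and Jonsson \cite{BBJ} and of \cite{Li}. Its difficult point is to approximate a destabilizing ray by test configurations without increasing the entropy. For polarized manifolds this was achieved in \cite{Tr1}. We give a direct construction which is local on the cone, and so needs no quotient by the Reeb flow. We take the relative canonical model of a fractional power of a multiplier ideal, and bound its loss of positivity uniformly by iterating multiplier ideals. The idea of comparing entropy with an envelope involving log discrepancies comes from \cite{DZ}. For (2)$\Rightarrow$(1) we show that alternating minimization makes a minimizing sequence smoother at each step.

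The sections are arranged as follows. In section 2 we introduce the functionals and collect known results. In section 3 we prove convexity. In section 4 we prove Theorem \ref{unique} and (1)$\Leftrightarrow$(2). In section 5 we define stability and prove (2)$\Rightarrow$(3). In section 6 we prove (3)$\Rightarrow$(2) and the corollaries. The a priori estimates are proved in section 7.

\section{Transverse K\"ahler potentials and the coupled K-energy}

Let $Y=C(S)$ be the cone without its vertex. Averaging $\log r$, we may assume that the radial function $r$ is $T$-invariant. The manifold $Y$ is the complement of a point in an affine variety on which $T^c$ acts algebraically, and $Y/\bfC^*$ is a projective orbifold for some $\bfC^*\subset T^c$, see \cite{CS}.

A function or form is called \emph{invariant} if it is basic and $T$-invariant. We regard it also as living on $Y$, and on the compact complex manifold $Y'$ obtained by dividing $Y$ by a dilation. The torus $T$ and the dilations generate a compact group acting on $Y'$, and averaging over it makes any function invariant. Put $\theta_0=\frac12d\eta=\ddb\log r$ and fix a Hermitian form $\omega_{Y'}$ preserved by this group. Restricting to local transversals, we see that
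\begin{equation}\label{transv}
\text{an invariant $(1,1)$-current which is $\ge-\ep\omega_{Y'}$ is $\ge-C\ep\theta_0$.}
\end{equation}

For a basic $2m$-form $\sigma$ we write $\int\sigma=V^{-1}\int_S\sigma\wedge\eta$, where $V$ is chosen so that $dV:=\theta_0^m$ has mass one. Integration by parts holds for basic forms. Elliptic theory, the $\partial\bar\partial$-lemma and the theorems of Aubin and Yau hold in the basic setting by \cite{EK}.

Choose invariant K\"ahler forms $\theta_\ga\in\gamma_\ga$ for $\ga\geq 1$. Let $\cH_\ga$ be the set of smooth invariant $\phi_\ga$ with $\omega_\ga=\theta_\ga+\ddb\phi_\ga>0$. For $\zeta\in\ft$ put $\zeta^+=-J\zeta$. Hamiltonians are defined by $\iota_\zeta\omega=-\frac12dh$. They change by $\zeta^+\phi$ when $\ddb\phi$ is added to $\omega$. In particular $\eta(\zeta)+\zeta^+\phi_0$ is a Hamiltonian for $\omega_0$. At its extrema $\zeta$ is parallel to $\xi$, so that $\zeta^+\phi_0=0$ there. Hence, for smooth invariant $u$,
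\begin{equation}\label{ham}
\ddb u\ge-B\theta_0\quad\Longrightarrow\quad|\zeta^+u|\le C(B,\zeta).
\end{equation}

Put $\MA(\phi_0)=\MA_0(\phi_0)=\omega_0^m$ and $\MA_\ga(\phi_\ga)=e^{h_\ga}\omega_\ga^m$, where $h_\ga=h_\ga^0+W_\ga^+\phi_\ga$ and the Hamiltonian $h^0_\ga$ for $\theta_\ga$ is normalized by $\int\MA_\ga(0)=1$. The linearization $\Delta_{\omega_\ga}+W_\ga^+$ of $\log\MA_\ga$ is the weighted Laplacian of the measure $\MA_\ga$. Thus $\MA_\ga$ always has mass one and is a closed $1$-form on $\cH_\ga$. In the same way we get functionals, vanishing at $0$, with
\[
dE=\MA,\quad dE_\ga=\MA_\ga,\quad dE_Z=h_Z\MA,\quad dE^\chi=(\tr_{\omega_0}\chi)\MA .
\]
Here $h_Z=\eta(Z)+Z^+\phi_0$, and $\chi$ is a closed invariant $(1,1)$-form. The functionals $E$ and $E_\ga$ are increasing and concave. The entropy $H(\phi)=\int\log(\MA(\phi)/dV)\MA(\phi)$ satisfies
\begin{equation}\label{jensen}
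\int g\MA(\phi)\le H(\phi)+\log\int e^g\,dV .
\end{equation}

Let $\rho=\Ric^T(\theta_0)$ and $\theta=\theta_1+\dots+\theta_k$. The \emph{coupled K-energy} of $\Phi=(\phi_0,\dots,\phi_k)$ is
\[
\cM(\Phi)=H(\phi_0)+E^{\theta-\rho}(\phi_0)+E_Z(\phi_0)+\sum_{\ga\ge1}\Big(\int\phi_\ga\MA(\phi_0)-E_\ga(\phi_\ga)\Big),
\]
compare \cite{FS}. Its critical points are the solutions of \eqref{eq}.

An element $\zeta\in\ft$ acts through $g=\exp\zeta^+$, by pulling back the forms $\omega_\ga$ and by $\log r+e^\zeta\cdot\phi_0=g^*(\log r+\phi_0)$. Thus $\bfR\xi$ acts by adding constants to $\phi_0$. The $1$-form $d\cM$ is preserved, so $\cM(e^\zeta\cdot\Phi)-\cM(\Phi)$ is a linear function of $\zeta$ independent of $\Phi$. It depends on $Z$ through the positive definite pairing $\int\eta(\zeta)\eta(Z)dV$. So it vanishes identically for exactly one $Z$, and there can be critical points only for this $Z$. From now on $Z$ is this \emph{extremal vector field}. Then $\cM$ is unchanged by $\ft$ and by adding constants to any component.

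We regard a path $\Phi_t$ as a function of $\tau\in\bfC^*$ through $t=-\log|\tau|^2$, and put $\Omega_\ga=\theta_\ga+\ddb\phi_\ga$ on the product. A component is a \emph{subgeodesic} if $\Omega_\ga\ge0$. For smooth paths, and any smooth path $U_t$ of invariant functions, we have the fiber integral formulas
\begin{equation}\label{fiber}
\begin{gathered}
\ddb E_\ga(\phi_\ga)=\tfrac1{m+1}\int e^{h_\ga}\Omega_\ga^{m+1},\qquad
\ddb E_Z(\phi_0)=\tfrac1{m+1}\int h_Z\Omega_0^{m+1},\\
\ddb\Big(E^\chi(\phi_0)+\int U\MA(\phi_0)\Big)=\int(\chi+\ddb U)\wedge\Omega_0^m .
\end{gathered}
\end{equation}
Note that $E=E_\xi$. Let $V_\ga$ be the $(1,0)$-gradient of $\dot\phi_\ga$ for $\omega_\ga$, and $q_\ga=\ddot\phi_\ga-|V_\ga|^2_{\omega_\ga}$. Omitting the factor $i\partial t\wedge\bar\partial t$, we have
\[
\Omega_\ga^{m+1}=(m+1)q_\ga\omega_\ga^m,\qquad
\Omega_\ga\wedge\Omega_0^m=\big(q_\ga+q_0\tr_{\omega_0}\omega_\ga+|V_0-V_\ga|_{\omega_\ga}^2\big)\omega_0^m .
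\]
Together with the usual second variation of the K-energy this gives
\begin{equation}\label{hess}
\frac{d^2}{dt^2}\cM=d\cM(q_0,\dots,q_k)+\int\Big(|\bar\partial V_0|^2_{\omega_0}+\sum_{\ga\ge1}|V_0-V_\ga|^2_{\omega_\ga}\Big)\omega_0^m .
\end{equation}

Let $\overline\cH_0$ be the set of invariant $\theta_0$-psh functions with bounded Laplacian. Each of them is a limit of elements of $\cH_0$ in $W^{2,p}$ for all $p<\infty$. To see this, patch local convolutions on $Y'$ by a partition of unity, average, use \eqref{transv} and rescale. Our functionals extend continuously to $\overline\cH_0$.

We use the following known results. They concern only the class $\gamma_0$.

\smallskip\noindent
(P1) (\cite{GZ}) Two points of $\cH_0$ are joined by a weak geodesic $u_t\in\overline\cH_0$ with $\ddb u$ bounded on the product. It is a uniform limit of smooth subgeodesics with $q_0\omega_0^m=O(\ep)dV$.

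\smallskip\noindent
(P2) (\cite{JZ}, \cite{vC}, \cite{HL}, after \cite{BB}) The functional $H-E^\rho$ is convex along weak geodesics.

\smallskip\noindent
(P3) (\cite{HL}) The $L^1$ Finsler distance $d_1$ is a metric on $\overline\cH_0$, and weak geodesics are $d_1$-geodesics of constant speed. We have $d_1(u,v)=E(v)-E(u)$ for $u\le v$, and $|\sup u|+|E(u)|\le C(1+d_1(0,u))$.

\smallskip
Put $I(u,v)=\int(u-v)(\MA(v)-\MA(u))\geq0$ and $I(u)=I(u,0)$. Then $I$ satisfies the triangle inequality up to a constant factor \cite[Theorem 1.8]{BBEGZ}. With $\kappa=2^{-m}$ we also have \cite[Appendix A]{BBJ}
\begin{multline}\label{holder}
\Big|\int(u_1-u_2)(\MA(u_3)-\MA(u_4))\Big|\\
\le C\,I(u_1,u_2)^\kappa I(u_3,u_4)^\kappa\max_iI(u_i)^{1-2\kappa}.
\end{multline}
Both inequalities are proved by integration by parts and the Cauchy-Schwarz inequality alone, so they hold for basic forms.

\begin{definition}
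The action of $\ft$ preserves $d_1$. Put $d_T(u)=\inf_{\zeta\in\ft}d_1(0,e^\zeta\cdot u)$. We say that $\cM$ is coercive modulo $T^c$ if $\cM(\Phi)\ge\delta\,d_T(\phi_0)-C$ for some $\delta,C>0$ and all $\Phi$.
\end{definition}

For $u\le0$ write $\|u\|=-E(u)$. It is comparable to $\int|u|\MA(u)$, and it bounds $I(u)$, $|E_Z(u)|$ and $|E^\chi(u)|$ up to constant factors. Fix $B_0$ with $\theta_\ga\le B_0\theta_0$ for all $\ga$.

\begin{lemma}\label{energy}
\begin{enumerate}
\item If $u\in\cH_\ga$ and $u\le0$, then $u/B_0\in\cH_0$ and $\|u/B_0\|\le C|E_\ga(u)|$.
\item If $\phi_0\le0$ and $\sup\phi_\ga=0$ for $\ga\ge1$, then
\[
\cM(\Phi)\ge H(\phi_0)+\tfrac12\sum_{\ga\geq1}|E_\ga(\phi_\ga)|-C(1+\|\phi_0\|).
\]
\item For $u\in\overline\cH_0$, $u\le0$, the integral $\int e^{-pu}dV$ is bounded in terms of $p$ and $\|u\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{ham}, $|E_\ga(u)|$ is comparable to $\sum_j\int|u|\,\theta_\ga^j\wedge(\theta_\ga+\ddb u)^{m-j}$. Now use $B_0\theta_0+\ddb u\le C\theta_\ga+(\theta_\ga+\ddb u)$.

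(2) By (1), and \eqref{holder} with $u_2=u_4=0$, we have $\int|\phi_\ga|\MA(\phi_0)\le\frac12|E_\ga(\phi_\ga)|+C(1+\|\phi_0\|)$.

(3) We may assume $u\in\cH_0$. As in \cite{GPT}, solve $\MA(v)=b^{-1}(1-u)\MA(u)$ with $\sup v=0$, where $b\le1+C\|u\|$. Let $0<\ep<1$. At a minimum of $u-\ep v$ we have $\ep^m(1-u)\le b$. Hence $u\ge\ep v-b\ep^{-m}$ everywhere. For small $\ep$, H\"ormander's local integrability estimate bounds $\int e^{-p\ep v}dV$ uniformly.
\end{proof}

\section{Convexity of the coupled K-energy}

In the classes $\gamma_\ga$, $\ga\ge1$, we only need approximate geodesics. We obtain them by Berman's method \cite{Ber}.

\begin{lemma}\label{almost}
Let $\phi,\phi'\in\cH_\ga$ and $\ep>0$. There is a smooth subgeodesic $U_t\in\cH_\ga$, $0\le t\le1$, with $U_t\le(1-t)\phi+t\phi'$ and $E_\ga(U_t)\ge(1-t)E_\ga(\phi)+tE_\ga(\phi')-3\ep$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the elliptic curve obtained from $\bfC^*$ by identifying $t$ with $t+2$. Extend $g_t=(1-t)\phi+t\phi'$ from $[0,1]$ to a smooth loop in $\cH_\ga$. For large $B$ the form $\Omega=\theta_\ga+\ddb(g+Bt^2)$ is transversally K\"ahler on $S\times\Sigma$. Let $a(t)\ge0$ be smooth and periodic, with $a=\ep+(B+1)t(1-t)$ on $[0,1]$. For $\lambda>0$ let $v$ be the basic solution of
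\[
(\Omega+\ddb v)^{m+1}=e^{\lambda(v-a)}\Omega^{m+1}.
\]
By uniqueness it is invariant under $T\times S^1$. The maximum principle gives $0\le v\le a+C/\lambda$.

On $[0,1]$ put $U=g-Bt(1-t)+v-2\ep$. This is a subgeodesic, hence convex in $t$. At the end points $-2\ep\le U-g\le-\ep+C/\lambda$. By convexity the upper bound holds on $[0,1]$, which means $v-a\le C/\lambda-t(1-t)$. So the mass of $(\Omega+\ddb v)^{m+1}$ over $[0,1]$ tends to $0$ as $\lambda\to\infty$. By \eqref{fiber} and \eqref{ham}, so does the integral of the second derivative of $E_\ga(U_t)$. Take $\lambda$ large.
\end{proof}

\begin{proposition}\label{convex}
Let $\Phi,\Phi'$ be given, and let $u_t$ be the weak geodesic from $\phi_0$ to $\phi_0'$. Let $U_{\ga,t}$ be given by Lemma \ref{almost} for $\phi_\ga,\phi'_\ga$. Then
\[
\cM(u_t,U_{1,t},\dots,U_{k,t})\le(1-t)\cM(\Phi)+t\cM(\Phi')+3k\ep .
\]
\end{proposition}
\begin{proof}
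By \eqref{fiber} and (P1), $E_Z(u_t)$ is affine and $E^{\theta_\ga}(u_t)+\int U_{\ga,t}\MA(u_t)$ is convex. Add (P2) and use the two inequalities of Lemma \ref{almost}.
\end{proof}

\begin{proposition}\label{min}
Every critical point of $\cM$ is a minimizer. The same holds for the functional $H+E^{\chi-\rho}+E_{Z'}$ on $\cH_0$, for any $\chi\ge0$ and $Z'\in\ft$.
\end{proposition}
\begin{proof}
Let $\Phi$ be critical and let $\Phi'$, $u_t$ be as above. By (P1), $w=u_t-\phi_0$ satisfies $|\nabla w|\le Ct$. Replace $H(u)$ by $\int\log(\MA(\phi_0)/dV)\MA(u)$. By \eqref{jensen} this does not increase $\cM$, and it does not change the value or the differential at $\Phi$. Along the straight segment from $\phi_0$ to $u_t$, the second derivative of the new functional is the integral of $i\partial w\wedge\bar\partial w$ against a bounded form. Hence $\cM(u_t,\phi_1,\dots,\phi_k)\ge\cM(\Phi)-Ct^2$.

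Next let $\phi_\ga+w_\ga\in\cH_\ga$ be arbitrary. On the segment from $\phi_\ga$ the K\"ahler forms are at least $(1-s)\omega_\ga$. Taylor's formula and $\MA_\ga(\phi_\ga)=\MA(\phi_0)$ therefore give
\[
\int w_\ga\MA(\phi_0)-E_\ga(\phi_\ga+w_\ga)+E_\ga(\phi_\ga)\ge C^{-1}\|\nabla w_\ga\|_{L^2}^2 .
\]
Integration by parts gives $|\int w_\ga(\MA(u_t)-\MA(\phi_0))|\le Ct\|\nabla w_\ga\|_{L^2}$. So $\cM(u_t,\cdot\,)\ge\cM(\Phi)-Ct^2$, whatever the other components are. Now use Proposition \ref{convex}, and let $\ep\to0$ and then $t\to0$.

The second functional is convex along weak geodesics, and the first paragraph applies to it.
\end{proof}

\begin{lemma}\label{rays}
Suppose $\cM$ is not coercive. Then there are $l_j\to\infty$ and tuples $\Phi^j_t=(u^j_{0,t},\dots,u^j_{k,t})$, $0\le t\le l_j$, of nonpositive subgeodesics in $\overline\cH_0,\cH_1,\dots,\cH_k$ with
\begin{gather*}
\cM(\Phi_t^j)\le(t+1)/j,\qquad d_T(u^j_{0,t})\ge t-1/j,\\
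\|u^j_{0,t}\|+H(u^j_{0,t})+\sum_{\ga\geq1}|E_\ga(u^j_{\ga,t})|\le C(1+t).
\end{gather*}
\end{lemma}
\begin{proof}
Choose $\Phi^j$ with $\cM(\Phi^j)\le d_T(\phi^j_0)/j-j$. Acting by $\ft$ we arrange $l_j:=d_1(0,\phi_0^j)\le d_T(\phi_0^j)+1/j$. By Lemma \ref{energy}(2) and (P3), $l_j\to\infty$. By the triangle inequality, the unit speed geodesic from $0$ to $\phi^j_0$ satisfies $d_T\ge t-1/j$.

Now subtract from each $\phi_\ga^j$ its supremum. This changes the geodesic by a linear function of $t$, and the energies of the end points become $O(l_j)$. Apply Proposition \ref{convex} to $0$ and $\Phi^j$ with small $\ep$, and rescale time to $[0,l_j]$. Since $\cM(0)=0$, all bounds follow except the one for $H$. That one then follows from Lemma \ref{energy}(2).
\end{proof}

\section{Existence and uniqueness of coupled extremal metrics}

The following estimates are proved in section 7. In (2) and (3), $p$ is a large exponent depending only on $m$.

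\begin{proposition}\label{est}
Let $f\le0$ and $G$ be smooth and invariant, with $\ddb f\ge-B\theta_0$. Let $u\in\cH_\ga$, $0\le\ga\le k$, satisfy $\sup u=0$ and $\MA_\ga(u)=e^{G-f}dV$. Put $\omega=\theta_\ga+\ddb u$.
\begin{enumerate}
\item $\|u\|_{L^\infty}$ is bounded in terms of $\|e^{G-f}\|_{L^{2m+2}}$.
\item $C^{-1}\theta_\ga\le\omega\le C\theta_\ga$, where $C$ depends only on $B$, $\|f\|_{L^\infty}$ and $\|G\|_{W^{1,p}}$.
\end{enumerate}
Suppose further that $\ga=0$, $H(u)\le B$ and $|\Delta_\omega G|\le B(1+\tr_\omega\theta_0)$.
\begin{enumerate}
\item[(3)] $G$ is bounded above in terms of $B$ and $\|e^{-f}\|_{L^p}$.
\item[(4)] For every $q<\infty$, $\|G\|_{W^{1,q}}$ is bounded in terms of $q$, $B$ and $\|f\|_{L^\infty}$.
\end{enumerate}
\end{proposition}

Given (2), a H\"older bound for $G-f$ yields a $C^{2,\gamma}$ bound for $u$ by the local estimate of Y. Wang \cite{W}. Higher derivatives are then controlled by Schauder theory. In particular, by (1), (2) and the continuity method, $\MA_\ga(u)=\mu$ is solvable for every smooth positive invariant $\mu$ of mass one, as in \cite{Zhu}. The solution is unique up to a constant, and by concavity it minimizes $\int u\,d\mu-E_\ga(u)$.

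In the next lemma and theorem all potentials have supremum zero. For $k=0$ the map $\cR$ below is a step of the Ricci iteration studied in \cite{Zh}.

\begin{lemma}\label{step}
Suppose $\cM$ is bounded below. For each $\Phi$ there is $\cR\Phi=(\psi_0,\dots,\psi_k)$ with
\begin{equation}\label{decr}
\cM(\cR\Phi)+\tfrac1{m+1}I(\phi_0,\psi_0)\le\cM(\Phi)
\end{equation}
which satisfies, with $f=\phi_0+\dots+\phi_k$, $\omega=\theta_0+\ddb\psi_0$ and some function $G$,
\begin{equation}\label{system}
\begin{gathered}
\MA_\ga(\psi_\ga)=e^{G-f}dV\qquad(0\le\ga\le k),\\
\Delta_\omega G=\tr_\omega(\rho-\theta_0-\theta)+m-\eta(Z)-Z^+\psi_0 .
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
Put $\mathcal B(\psi)=E(\psi)-E(\phi_0)-\int(\psi-\phi_0)\MA(\psi)$. This is Aubin's $I-J$ based at $\phi_0$, so $\mathcal B\ge I(\phi_0,\cdot)/(m+1)$. Up to a constant it equals $E^{\omega_0}-mE$. For $s\in[0,1]$ consider
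\[
\mathcal N_s(\psi)=\cM(\psi,\phi_1,\dots,\phi_k)+(1+sB)\mathcal B(\psi)+s\int g\MA(\psi).
\]
We choose $g$ so that $\phi_0$ is critical for $\mathcal N_1$. This is a Poisson equation whose right hand side has mean zero. We then choose $B>0$ with $B\omega_0+\ddb g>0$. Up to a constant, $\mathcal N_s$ has the form $H+E^{\chi_s-\rho}+E_{Z_s}$ with $\chi_s>0$.

As in \eqref{hess}, the Hessian of $\mathcal N_s$ at a critical point is $\int(|\bar\partial V|^2+|V|_{\chi_s}^2)\MA$. So the linearized operator, which is transversally elliptic, is invertible modulo constants. The set of $s$ for which a critical point exists is therefore open.

By Proposition \ref{min} a critical point $\psi$ satisfies $\mathcal N_s(\psi)\le\mathcal N_s(\phi_0)$. As $\cM$ is bounded below, this bounds $I(\phi_0,\psi)$, hence $\|\psi\|$, and then $H(\psi)$ by Lemma \ref{energy}(2). Proposition \ref{est} with $f=0$ bounds all derivatives of $\psi$. So the set is closed.

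Let $\psi_0$ be the resulting minimizer of $\mathcal N_0$, and solve $\MA_\ga(\psi_\ga)=\MA(\psi_0)$. Then \eqref{decr} holds, and the second line of \eqref{system} is the Euler-Lagrange equation of $\mathcal N_0$.
\end{proof}

\begin{theorem}\label{compact}
Suppose $\cM$ is bounded below, and let $\Phi^j$ be a minimizing sequence with $\|\phi_0^j\|$ bounded. Then there is a smooth minimizer $\Phi$ such that, along a subsequence, $d_1(\phi_0^j+c_j,\phi_0)\to0$ for some constants $c_j$. The minimizers with $\|\phi_0\|\le C$ form a compact set in $C^\infty$.
\end{theorem}
\begin{proof}
By \eqref{decr}, for each $l$ the sequence $\cR^l\Phi^j$ is minimizing, and $I(\phi_0^j,(\cR^l\Phi^j)_0)\to0$. By Lemma \ref{energy}, its entropies and energies are bounded, and $e^{-f}$ is bounded in every $L^p$.

We apply Proposition \ref{est} to \eqref{system} repeatedly. By (3) and (1), $\cR\Phi^j$ is bounded in $L^\infty$. So $f$ is bounded from the second step on. By (4) and (2), for $l\ge2$ the K\"ahler forms of $\cR^l\Phi^j$ are uniformly equivalent to the $\theta_\ga$. So $f$ is bounded in $C^1$ at the third step, and $\cR^3\Phi^j$ is bounded in $C^{2,\gamma}$. Schauder estimates, applied alternately to the two lines of \eqref{system}, now show that $\cR^l\Phi^j$ is bounded in $C^{l-1,\gamma}$.

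Pass to a subsequence along which $\cR^l\Phi^j$ converges in $C^{l-1}$ for every $l\ge3$. The zeroth components of the limits agree by \eqref{decr}, and they determine the other components. So the common limit $\Phi$ is a smooth minimizer, and $I(\phi_0^j,\phi_0)\to0$.

In particular $\nabla(\phi_0^j-\phi_0)\to0$ in $L^2$. By Hartogs' lemma we can choose $c_j$ so that $\phi_0-\phi_0^j-c_j$ is nonnegative and tends to $0$ in $L^1$. Since $I\to0$, its integral against $\MA(\phi_0^j)$ tends to $0$ too, and this integral bounds $d_1$.

Finally a minimizer is fixed by $\cR$, by \eqref{decr}. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
We first determine the kernel of the Hessian \eqref{hess} at a solution $\Phi$. For an element $\dot\Phi$ of the kernel, $V_0$ is holomorphic and $V_\ga=V_0$. So $\dot\phi_0$ is the contact Hamiltonian of a holomorphic Killing field which commutes with $T$. Since $T$ is maximal, $\dot\phi_0$ is tangent to the orbit of $\ft$.

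We claim that this orbit is open in the set of solutions, where $\phi_1,\dots,\phi_k$ are taken modulo constants. Otherwise there are solutions $\Phi^j\to\Phi$ in $C^\infty$ outside the orbit. Acting by small elements of $\ft$, we make $\phi_0^j-\phi_0$ orthogonal in $L^2$ to the tangent space of the orbit. We also give $\phi^j_\ga-\phi_\ga$ mean zero for $\ga\geq1$. Write the equations in the form \eqref{system} with $\psi_\ga=\phi_\ga$, and divide $(\Phi^j-\Phi,G^j-G)$ by its supremum norm. The quotients solve linear systems with smoothly converging coefficients. Elliptic estimates, applied alternately to the two lines, bound all their derivatives. A limit gives a nonzero element $\dot\Phi$ of the kernel. By orthogonality $\dot\phi_0=0$. Then $V_\ga=0$ and $\dot\phi_\ga=0$, a contradiction.

Now let $\Phi,\Phi'$ be solutions, and $u_t$ the weak geodesic from $\phi_0$ to $\phi_0'$. By Propositions \ref{min} and \ref{convex}, each $u_t$ is a uniform limit of the zeroth components of a minimizing sequence. By Theorem \ref{compact}, $u_t$ is the zeroth component of a smooth solution, and these solutions lie in a compact subset of $C^\infty$. They thus form a continuous path, which stays in one orbit by the claim.
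\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, $(1)\Leftrightarrow(2)$]
If $\cM$ is coercive, a minimizing sequence has $\|\phi_0^j\|$ bounded after acting by $\ft$. Theorem \ref{compact} gives a solution.

For the converse we argue as Darvas and Rubinstein \cite{DR}. Take a solution as the reference forms, so that $\min\cM=\cM(0)=0$. Suppose $\cM$ is not coercive. Then smooth approximations of the tuples $\Phi^j_1$ of Lemma \ref{rays} form a minimizing sequence of bounded energy. Theorems \ref{compact} and \ref{unique} give $d_T(u^j_{0,1})\to0$ along a subsequence. This contradicts $d_T(u^j_{0,1})\ge1-1/j$.
\end{proof}

\section{The Donaldson-Futaki invariant}

A \emph{model} is a $T^c\times\bfC^*$-equivariant projective birational morphism $p:\cY\to Y\times\bfP^1$ from a smooth variety which is an isomorphism over $\tau\ne0$. Let $\cY_0$ be the central fiber, and $K=K_\cY-p^*K_{Y\times\bfP^1}\ge0$. The compact manifold $\cS=p^{-1}(S\times\bfP^1)$ carries the transversally holomorphic flow of $\xi$. We write $\int_\cS\sigma$ for the integral of $(2\pi V)^{-1}\sigma\wedge\eta$. This defines intersection numbers of basic classes.

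A real divisor $Q$ is \emph{vertical} if it is supported on $\cY_0$. Put $g_Q=-\log|s_Q|^2$, where $s_Q$ is the canonical section and the Hermitian metric is averaged so that $g_Q$ is invariant. Here and below invariance includes the rotations of $\tau$. The form $\ddb g_Q$ extends smoothly across $\cY_0$ and defines a basic class $[Q]$.

We say that $Q$ is \emph{$\theta_\ga$-ample} if there is an invariant function $\Psi$, with $\Psi-g_Q$ smooth on $\cS$, such that the smooth extension of $\theta_\ga+\ddb\Psi$ is transversally K\"ahler over $|\tau|\le1$. Limits of such divisors are \emph{$\theta_\ga$-nef}. Adding a multiple of $\cY_0$ does not affect these properties. There is a $p$-ample vertical divisor $\leq0$, and its small multiples are $\theta_\ga$-ample.

A \emph{test configuration} is a model with $\theta_\ga$-ample divisors $Q_\ga$, $0\le\ga\le k$. Let $\Psi_\ga$ be potentials as above, and $\Omega_\ga\in\Gamma_\ga=\gamma_\ga+[Q_\ga]$ the corresponding forms. The Hamiltonians $h_\ga$ and $h_Z$ extend smoothly to $\cS$, since the vector fields involved are tangent to the components of $\cY_0$. For the same reason so does $\mu_\zeta=\dot\Psi_0+\eta(\zeta)+\zeta^+\Psi_0$, the Hamiltonian of the circle action twisted by $\zeta\in\ft$.

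\begin{definition}
The Donaldson-Futaki invariant and the reduced norm are
\begin{align*}
\DF&=\Big([K]-[\rho]+\sum_{\ga\ge1}\Gamma_\ga\Big)\cdot\Gamma_0^m
+\frac1{m+1}\int_\cS\Big(h_Z\Omega_0^{m+1}-\sum_{\ga\ge1}e^{h_\ga}\Omega_\ga^{m+1}\Big),\\
\cJ_T&=\inf_{\zeta\in\ft}\Big(\max_{\cS_0}\mu_\zeta-\int_{\cS_0}\mu_\zeta\,\Omega_0^m\Big),
\end{align*}
where the last integral is the average over the central fiber $\cS_0$, counted with multiplicities. The data are uniformly K-stable relative to $T$ if there is $\delta>0$ with $\DF\ge\delta\cJ_T$ for all test configurations.
\end{definition}

The class $[K]-[\rho]$ is the transverse relative canonical class of $\cS\to\bfP^1$. So for regular $S$, $k=0$ and $Z\in\bfR\xi$, these are the usual Donaldson-Futaki invariant and reduced $J$-norm. The next lemma shows in particular that they do not depend on the potentials. Put $\cJ(u)=\sup u-E(u)$ and
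\[
\mathcal D(t)=\cM(\Psi_t)-H(\Psi_{0,t})+\int g_K\MA(\Psi_{0,t}).
\]

\begin{lemma}\label{slope}
As $t\to\infty$ the following hold.
\begin{enumerate}
\item $\mathcal D(t)=t\DF+O(1)$, and $\int g_Q\MA(\Psi_{0,t})=t\,[Q]\cdot\Gamma_0^m+O(1)$ for vertical $Q$.
\item $\cM(\Psi_t)\le\mathcal D(t)+O(1)$.
\item $t^{-1}\cJ(e^{t\zeta}\cdot\Psi_{0,t})\to\max_{\cS_0}\mu_\zeta-\int_{\cS_0}\mu_\zeta\Omega_0^m$.
\item $\liminf t^{-1}\inf_\zeta\cJ(e^\zeta\cdot\Psi_{0,t})\ge\cJ_T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The integrands in \eqref{fiber} are smooth on $\cS$, so their mass over $\{t>t_0\}$ decays exponentially in $t_0$. Integrate twice in $t$.

(2) The smooth form $\Omega_0^m\wedge i\,d\tau\wedge d\bar\tau$ is bounded by a transverse volume form of $\cS$, that is, by $Ce^{g_K}dV\wedge i\,d\tau\wedge d\bar\tau$. So $\MA(\Psi_{0,t})\le Ce^{g_K}dV$.

(3) The path $u_t=e^{t\zeta}\cdot\Psi_{0,t}$ is a subgeodesic, and $\dot u_t$ is the pull-back of $\mu_\zeta$. Hence $\frac d{dt}E(u_t)\to\int_{\cS_0}\mu_\zeta\Omega_0^m$. Since $u_t$ is convex in $t$, the slope of $\sup u_t$ is the limit of $\sup\dot u_t$, which is $\max_{\cS_0}\mu_\zeta$.

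(4) This is an argument of Hisamoto \cite{His}. Suppose $\cJ(e^{t_j\zeta_j}\cdot\Psi_{0,t_j})\le at_j$ with $t_j\to\infty$. The function $\sup(e^{t\zeta_j}\cdot\Psi_{0,t})$ is convex in $t$. As in (1), $E(\Psi_{0,t})$ is linear in $t$ up to $O(1)$, and the twist adds a linear function to it. So $\cJ(e^{t\zeta_j}\cdot\Psi_{0,t})\le at+C$ for $0\le t\le t_j$.

The function $\zeta\mapsto\cJ(e^\zeta\cdot\Psi_{0,1})$ is convex. By the proof of (3) it has positive slope in every direction outside $\bfR\xi$, so it is proper on $\ft/\bfR\xi$. Hence a subsequence of $\zeta_j$ converges modulo $\xi$ to some $\zeta$, and $\cJ(e^{t\zeta}\cdot\Psi_{0,t})\le at+C$ for all $t$. By (3), $\cJ_T\le a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, $(2)\Rightarrow(3)$]
By (P3), coercivity implies $\cM(\Psi_t)\ge\delta'\inf_\zeta\cJ(e^\zeta\cdot\Psi_{0,t})-C$. Divide by $t$ and use Lemma \ref{slope}.
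\end{proof}

\section{Canonical models and destabilizing test configurations}

Let $\Delta$ be the unit disc. For a quasi-psh function $U$ on $Y\times\Delta$, let $\cI(U)$ be the ideal of holomorphic germs $s$ with $|s|^2e^{-U}$ integrable. A \emph{flag ideal} is an invariant coherent ideal on $Y\times\Delta$ which contains a power of $\tau$. It extends to $Y\times\bfP^1$, and it is algebraic by GAGA on the orbifold $(Y/\bfC^*)\times\bfP^1$. So it becomes invertible on some model.

We call a flag ideal $\fc$ \emph{$\chi$-positive} if there is an invariant $\chi$-psh function on $Y\times\Delta$ which locally equals $\log|\fc|^2+O(1)$. We write $\cI(\fc)=\cI(\log|\fc|^2)$.

The first lemma is Demailly's gluing construction \cite{Dem}. What matters here is that the constant $c$ does not depend on $\chi$ or $U$.

\begin{lemma}\label{glue}
There is $c>0$ with the following property. Let $\chi$ be a closed invariant $(1,1)$-form on $Y$. Let $U$ be an invariant $\chi$-psh function on $Y\times\Delta$ such that $\cI(U)$ is a flag ideal. Then $\cI(U)$ is $(\chi+c\theta_0)$-positive, and locally $U\le\log|\cI(U)|^2+O(1)$.
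\end{lemma}
\begin{proof}
Fix finitely many coordinate balls $B_i''\Subset B_i'\Subset B_i$ such that the $B_i''$ cover $Y'$. Write $\chi=\ddb\rho_i$ on $B_i$ and put
\[
w_i=\sup\Big\{\log|s|^2:\ s\in\cO(B_i\times\Delta),\ \int_{B_i\times\Delta}|s|^2e^{-U-\rho_i}\le1\Big\}-\rho_i .
\]
This function is $\chi$-psh and has the singularities of $\cI(U)$. By the Ohsawa-Takegoshi theorem $w_i\ge U-C$.

Let $x\in B_i'\cap B_j'$. On a ball of fixed radius about $x$ we have $\rho_j-\rho_i=2\operatorname{Re}h$ with $h$ holomorphic. Given $s$ as above, cut off $se^h$ outside this ball. Correct it by H\"ormander's theorem on $B_j\times\Delta$, with the psh weight $U+\rho_j+(m+1)\log|z-x|^2$. We get a holomorphic function which equals $se^h$ on $\{x\}\times\Delta$, and whose norm is bounded in terms of the covering only. So $|w_i-w_j|\le C_1$ on $(B_i'\cap B_j')\times\Delta$, with $C_1$ independent of $\chi$ and $U$.

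Fix smooth functions $\beta_i\le0$ which vanish on $B_i''$ and are less than $-C_1$ near $\partial B_i'$. The maximum of $w_i+\beta_i$, over those $i$ for which $B_i'$ contains the point, is $(\chi+C\omega_{Y'})$-psh. Take the supremum of its translates under the compact group, and use \eqref{transv}.
\end{proof}

\begin{lemma}\label{nef}
Let $Q$ be a vertical divisor. Suppose that for each $\ep>0$ there is an invariant $(1+\ep)\theta_\ga$-psh function $U$ on $Y\times\Delta$ with $g_Q-\ep t-C\le U\le g_Q+C$ for $|\tau|\le\frac12$. Then $Q$ is $\theta_\ga$-nef.
\end{lemma}
\begin{proof}
For large $B$, the function $\max(U,B\log|4\tau|^2)$ equals $U$ near $\tau=0$ and equals the second term near $|\tau|=\frac12$. So it extends to $Y\times\bfC$. It defines, on the compact quotient of $\cY$ by a dilation, a closed positive current in $(1+\ep)\gamma_\ga+B[\omega_{FS}]+[Q]$ with Lelong numbers $O(\ep)$.

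By Demailly's regularization theorem \cite[Theorem 1.1]{Dem}, such a class contains a smooth form bounded below by $-O(\ep)$ times a fixed Hermitian form. After averaging it is basic and at least $-C\ep\Omega_*$. Here $\Omega_*$ is a fixed transverse K\"ahler form in $\gamma_\ga+[\omega_{FS}]+[Q']$, with $Q'$ vertical, and $C$ is independent of $\ep$. Add $2C\ep\Omega_*$ and divide by $1+(2C+1)\ep$. Since $\omega_{FS}$ has a smooth potential near $|\tau|\le1$, we obtain a $\theta_\ga$-ample divisor within $O(\ep)$ of $Q$.
\end{proof}

The following proposition is the key step.

\begin{proposition}\label{canonical}
Let $\fa$ be an $a\theta_0$-positive flag ideal, $a>0$, and let $N\ge2$ be an integer. On every sufficiently high model, with $\fa\cO_\cY=\cO(-D)$, there is a vertical rational divisor $P\le0$ such that
\begin{enumerate}
\item $-D\le P\le NK-D$;
\item $[NK-D-P]\cdot\Gamma^m=0$ for all $\Gamma$ in the span of $\gamma_0$, $[P]$ and $[\cY_0]$;
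\item $P/(a+Nc)$ is $\theta_0$-nef.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $L=NK-D$. Since $Y\times\bfC$ is quasi-affine, $\cO(-D)$ is globally generated over it. Let $D'$ be a general member. Then $(\cY,D'/N)$ is klt, and $N(K_\cY+D'/N)$ is linearly equivalent to $L$ relative to $Y\times\bfC$. By \cite[Theorem 1.2]{BCHM}, the algebra $\bigoplus_ip_*\cO(iL)$ is finitely generated and its Proj is the relative log canonical model $\mathcal Z$. The algebra does not change when $\cY$ is replaced by a higher model.

Choose $l$ such that the flag ideal $\fb=p_*\cO(lL)$ satisfies $\fb^i=p_*\cO(ilL)$ for all $i$. Take $\cY$ so high that $\fb\cO_\cY=\cO(lP)$ is invertible. Then $\cY\to\mathcal Z$ is a morphism, and it contracts the fixed part $L-P\ge0$. Since $\fa^l\subset\fb$, we have (1).

The class $\Gamma$ has a basic representative pulled back from $\mathcal Z$. On a contracted divisor, its kernel contains the Reeb direction and an independent direction along the fibers. So its $m$-th power vanishes there. The Poincar\'e-Lelong formula gives (2).

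For (3) we iterate multiplier ideals, as in P\u aun's proof of the invariance of plurigenera \cite{P1}. Let $Q$ be an integral vertical divisor and $\fc$ a flag ideal. The change of variables formula gives
\begin{align}
\fc\subset p_*\cO(Q)\ &\Longrightarrow\ \cI(\fc)\subset p_*\cO(Q+K),\label{up}\\
\fc\cO_\cY\supset\cO(Q)\ &\Longrightarrow\ \cI(\fc)\supset p_*\cO(Q+K).\label{down}
\end{align}
Choose an integral $p$-ample vertical divisor $A\le0$ such that $A$ and $A-lD+nK$, for $0\le n\le lN$, are $p$-generated. Put $\fb_0=p_*\cO(A)$. Let $\fb_{i+1}$ be the result of applying $\cI$ to $\fa^l\fb_i$ exactly $lN$ times. We claim that
\begin{equation}\label{squeeze}
\cO(A+ilP)\subset\fb_i\cO_\cY\subset\cO(ilP).
\end{equation}

By \eqref{up} and induction, $\fb_i\subset p_*\cO(ilL)=\fb^i$. This is the second inclusion. Assume the first inclusion for $i$. All the divisors $A+ilP-lD+nK$ with $0\le n\le lN$ are $p$-generated, because $lP$ is. So \eqref{down} can be applied $lN$ times in succession, and gives $\fb_{i+1}\cO_\cY\supset\cO(A+ilP+lL)$. As $L\ge P$, the claim follows.

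The ideal $\fb_0$ is $a_0\theta_0$-positive for some $a_0$. By Lemma \ref{glue}, each application of $\cI$ costs $c\theta_0$. So $\fb_i$ is $(a_0+il(a+Nc))\theta_0$-positive. Divide its potential by $il(a+Nc)$ and let $i\to\infty$. Then \eqref{squeeze} and Lemma \ref{nef} give (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, $(3)\Rightarrow(2)$]
Suppose $\cM$ is not coercive. For each large integer $N$ we construct a test configuration with
\begin{equation}\label{goal}
\DF\le O(N^{1-\kappa}),\qquad \cJ_T\ge N-O(1).
\end{equation}
This contradicts (3). The constants in $O(\cdot)$ are independent of $N$, while $C$ may depend on $N$.

\emph{Step 1: limit rays.} Take the subgeodesics of Lemma \ref{rays} and replace $t$ by $Nt$. They are nonpositive, with locally bounded energies. So along a subsequence $u^j_{\ga,Nt}$ converges, in $L^1_{loc}$ and almost everywhere, to an invariant $\theta_\ga$-psh function $U_\ga\le0$. It extends to $Y\times\Delta$.

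By Lemma \ref{energy} and Fatou's lemma, $e^{-qU_\ga}$ is locally integrable over $\tau\ne0$ for every $q$. Hence
\[
\fa_0=\cI(N^2U_0),\qquad\fa_\ga=\cI(NU_\ga)\quad(\ga\ge1)
\]
are flag ideals. By Lemma \ref{glue}, $\fa_0$ is $(N^2+c)\theta_0$-positive, and $\fa_\ga$ is $b_\ga\theta_\ga$-positive for some $b_\ga$ with $N\le b_\ga=N+O(1)$. Put $b_0=N+c+c/N$.

\emph{Step 2: the test configuration.} Apply Proposition \ref{canonical} to $\fa_0$, on a model where $\fa_\ga\cO_\cY=\cO(-D_\ga)$ for all $\ga$. Put
\[
P_0=P/N,\quad\varphi_0=g_{-D_0}/N,\qquad P_\ga=-D_\ga,\quad\varphi_\ga=g_{-D_\ga}\quad(\ga\ge1).
\]
Each $P_\ga/b_\ga$ is $\theta_\ga$-nef, by Proposition \ref{canonical}(3) and Lemma \ref{nef}. Choose $\theta_\ga$-ample divisors $Q_\ga$ so close to $(P_\ga+2\cY_0)/b_\ga$ that
\[
P_\ga+\cY_0\le b_\ga Q_\ga\le P_\ga+3\cY_0,\qquad[NK-D_0-P]\cdot\Gamma_0^m\le1 .
\]
The last condition can be met by Proposition \ref{canonical}(2). This is our test configuration.

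By Lemma \ref{glue} and Proposition \ref{canonical}(1), near $\tau=0$ we have
\begin{equation}\label{bounds}
\begin{gathered}
NU_\ga\le\varphi_\ga+C,\qquad b_\ga\Psi_\ga\le3t+C,\\
\varphi_\ga+t-C\le b_\ga\Psi_\ga\le\varphi_\ga+g_K+3t+C .
\end{gathered}
\end{equation}
Since $[\cY_0]\cdot\Gamma_0^m=1$, we also have $[K]\cdot\Gamma_0^m\le[b_0Q_0+D_0/N]\cdot\Gamma_0^m$. By Lemma \ref{slope}(1) this means
\begin{equation}\label{contact}
\int g_K\MA(\Psi_{0,t})\le\int(b_0\Psi_{0,t}-\varphi_0)\MA(\Psi_{0,t})+C .
\end{equation}

\emph{Step 3: choice of a fiber.} The functions $e^{g_K}$, $e^{N(\varphi_0-NU_0)}$ and $e^{\varphi_\ga-NU_\ga}$, $\ga\geq1$, are integrable near $\tau=0$ for the measure $e^{-t}dV\,dt$. So there are arbitrarily large $t$ at which their integrals over $S$ are less than $e^t$, and $u^j_{\ga,Nt}\to U_{\ga,t}$ almost everywhere on $S$. Fix such a $t$, large compared with $C$, and then fix a large $j$. Put
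\[
v_\ga=u^j_{\ga,Nt},\qquad\psi_\ga=\Psi_{\ga,t},\qquad\mu=\MA(v_0).
\]

By the uniform integrability in Lemma \ref{energy}(3), the integrals are still less than $e^t$ when $U_\ga$ is replaced by $v_\ga$. By Hartogs' lemma $Nv_\ga\le\varphi_\ga+C$. Since $v_\ga\le0$ and $b_\ga\geq N$, \eqref{bounds} gives
\[
v_\ga\le\psi_\ga\le O(t).
\]
By Lemma \ref{rays}, $\cM(v_0,\dots,v_k)\le1$, while $H(v_0)$ and the energies of the $v_\ga$ are $O(Nt)$. By Lemma \ref{energy}(1) and \eqref{holder}, $I(\psi_0)$, $I(\psi_\ga/B_0)$ and $\int|v_\ga|d\mu$ are $O(Nt)$ as well.

Now \eqref{jensen} bounds each of
\[
\int g_K\,d\mu,\qquad N\int(\varphi_0-Nv_0)\,d\mu,\qquad\int(\varphi_\ga-Nv_\ga)\,d\mu\quad(\ga\ge1)
\]
by $H(v_0)+t$. With \eqref{bounds} we obtain
\begin{equation}\label{sharp}
\int(b_0\psi_0-Nv_0)\,d\mu\le H(v_0)+O(t),
\end{equation}
and $\int(b_\ga\psi_\ga-Nv_\ga)d\mu\le O(Nt)$ for all $\ga$. Since $b_\ga-N=O(1)$, division by $b_\ga$ gives
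\begin{equation}\label{close}
0\le\int(\psi_\ga-v_\ga)\,d\mu=O(t).
\end{equation}
In particular $I(\psi_0,v_0)$ and $d_1(\psi_0,v_0)=E(\psi_0)-E(v_0)$ are $O(t)$.

\emph{Step 4: comparison of $\mathcal D(t)$ with $\cM(v_0,\dots,v_k)$.} We begin with the entropy. We have
\[
\int(b_0\psi_0-Nv_0)(\MA(\psi_0)-\mu)=-b_0I(\psi_0,v_0)+(b_0-N)\int v_0(\MA(\psi_0)-\mu).
\]
The first term is nonpositive. The second is $O(N^{1-\kappa}t)$ by \eqref{holder}. Combining this with \eqref{contact}, $Nv_0\le\varphi_0+C$ and \eqref{sharp}, we get
\[
\int g_K\MA(\psi_0)\le H(v_0)+O(N^{1-\kappa}t).
\]

For $\ga\ge1$ we have $E_\ga(\psi_\ga)\ge E_\ga(v_\ga)$. By \eqref{holder} and \eqref{close},
\[
\int\psi_\ga\MA(\psi_0)\le\int v_\ga\,d\mu+O(N^{1-\kappa}t).
\]
Since $\psi_0\ge v_0$, the differences of $E_Z$ and of $E^{\theta-\rho}$ at $\psi_0$ and $v_0$ are bounded by a fixed multiple of $\int(\psi_0-v_0)\MA((\psi_0+v_0)/3)$. This is $O(N^{1-\kappa}t)$, again by \eqref{holder} and \eqref{close}.

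Adding up, $\mathcal D(t)\le1+O(N^{1-\kappa}t)$. For every $\zeta$ we also have
\[
\cJ(e^{t\zeta}\cdot\psi_0)\ge d_T(\psi_0)\ge d_T(v_0)-O(t)\ge Nt-O(t).
\]
Both estimates hold for arbitrarily large $t$. So Lemma \ref{slope}(1) and (3) give \eqref{goal}. This completes the proof of Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor1}, \ref{cor2} and \ref{cor3}]
An extremal Sasaki metric is invariant under a maximal torus \cite{BGS}, \cite{vC}, and such tori are conjugate. So Corollary \ref{cor1} is the case $k=0$. For Corollary \ref{cor2} let $S$ be the circle bundle of $L^{-1}$, and $W_\ga=0$.

Suppose that $2\pi c_1^B(S)=\gamma_1+\dots+\gamma_k$. Then $\Ric^T(\omega_0)-\sum_{\beta\geq1}\omega_\beta$ is $\partial\bar\partial$-exact, so it vanishes if its trace does. Thus \eqref{eq} with $Z=0$ implies the soliton equations
\[
\Ric^T(\omega_\ga)-\ddb h_\ga=\omega_1+\dots+\omega_k,\qquad 1\le\ga\le k .
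\]
Conversely, for solitons the measures $\MA_\ga$ coincide, and the transverse Calabi-Yau theorem provides $\omega_0$.

It remains to see when the extremal vector field is zero. Define $\cM$ with $Z=0$. Given $\omega_1,\dots,\omega_k$, choose $\omega_0$ with $\Ric^T(\omega_0)=\sum_{\beta\geq1}\omega_\beta$. The derivative of $\cM$ along $\zeta$ is then $\sum_{\ga\geq1}\int u_\ga(\omega_0^m-e^{h_\ga}\omega_\ga^m)$, where $u_\ga$ is a Hamiltonian of $\zeta$ for $\omega_\ga$. Up to sign this is $\Fut_{W_1,\dots,W_k}$ of \cite[section 4]{FZ}. Now apply Theorems \ref{main} and \ref{unique}.
\end{proof}

\section{Appendix}

We prove Proposition \ref{est}. The arguments are those of Chen and Cheng \cite{CC} and Chen and He \cite{CH}, combined with P\u aun's treatment of a quasi-psh term in the density \cite{P2}. We include them because we need them for weighted equations in arbitrary basic classes. Write $\vartheta=\theta_\ga$, $w=\tr_\vartheta\omega$, $\Theta=\tr_\omega\vartheta$ and $F=G-f$.

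\begin{proof}[Proof of (1)]
By \eqref{ham} and integration by parts,
\[
\int|\partial(1-u)^{(q+1)/2}|_\vartheta^2\,dV\le Cq\int(1-u)^qe^FdV\qquad(q\geq1).
\]
Yau's iteration, with the Sobolev inequality of $S$, bounds $u$ in terms of $\|e^F\|_{L^{2m+2}}$ and $\|u\|_{L^1}\le C$.
\end{proof}

\begin{proof}[Proof of (3)]
Solve $\MA(v)=b^{-1}(1+F^2)^{1/2}e^FdV$ with $\sup v=0$. The entropy bound gives $1\leq b\le C$. For $0<\ep\le1$ the function $Q=G-(B+2)u+\ep v$ satisfies
\[
\Delta_\omega Q\ge\Theta+\ep m(|F|/b)^{1/m}-C .
\]

Take a transverse coordinate ball centered at a maximum of $Q$. Put $R=\delta|z|^2-Q$, where $\delta\,\ddb|z|^2\le\theta_0$. By the Alexandrov-Bakelman-Pucci inequality in the form of \cite[Proposition 11]{Sz}, there is a set $\Lambda$ on which $D^2R\ge0$ and $Q\ge\sup Q-C$, and such that $\int_\Lambda\det D^2R\ge C^{-1}$. On $\Lambda$ we have $0\le\Delta_\omega R\le C-\ep m(|F|/b)^{1/m}$. So on $\Lambda$ we have $|F|\le C_\ep$ and
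\[
\det D^2R\le C(\det R_{i\bar j})^2\le Ce^{2F}\le C_\ep .
\]
Thus $\Lambda$ has measure bounded below, and $\sup Q\le C_\ep-(B+2)u$ on it. As $\|u\|_{L^1}\le C$, we get $\sup Q\le C_\ep$.

Hence $G\le C_\ep-\ep v$. For small $\ep$ this bounds $(1+F^2)^{1/2}e^F$ in $L^{2m+2}$. By (1), $v$ is bounded, and so $G\le C$.
\end{proof}

\begin{proof}[Proof of (2) and (4)]
In both cases $f$, $u$ and $G$ are bounded. For (4), the lower bound of $G$ follows from the inequality $\Delta_\omega(G+(B+1)u)\le C-\Theta$ at a minimum point. So $\omega^m$ is comparable to $\vartheta^m$, and $C^{-1}\le w\le C\Theta^m$, $C^{-1}\le\Theta\le Cw^m$.

We use Moser iteration in the following form. Suppose that a positive function $y$ satisfies
\begin{equation}\label{moser}
\int|\partial y^{q/2}|_\omega^2\,dV\le Cq^2\int\Xi\,y^q\,dV\qquad(q\ge2),
\end{equation}
where $w$ and $\Xi$ are bounded in $L^{p'}$ for a large $p'$. Then $\sup y\le C\|y\|_{L^1}$. Indeed $|\cdot|_\vartheta^2\le w|\cdot|^2_\omega$, so H\"older's inequality gives $\|\nabla y^{q/2}\|_{L^{2-\ep}}\le Cq\|y^{q/2}\|_{L^{2+\ep}}$. For small $\ep$ the Sobolev exponent of $2-\ep$ exceeds $2+\ep$.

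Let $\mathcal L=\Delta_\omega+W_\ga^+$, with $W_0=0$. Absorb $dV/\vartheta^m$ into $e^G$, so that $\mu:=\MA_\ga(u)=e^{G-f}\vartheta^m$. The Aubin-Yau inequality and $\Delta_\vartheta(W_\ga^+u)\le W_\ga^+w+Cw$ give
\[
\mathcal L\log w\ge w^{-1}\Delta_\vartheta(G-f)-C\Theta .
\]
From $C\vartheta+\ddb f\ge0$ and \eqref{ham} we get $\mathcal Lf\ge w^{-1}\Delta_\vartheta f-C\Theta$.

Let $Q=\log w+f+a$, with a function $a$ to be chosen. Then $e^{qQ}w^{-1}\mu=e^{(q-1)Q+a+G}\vartheta^m$. Insert the two inequalities into $\int e^{qQ}(\mathcal LQ+q|\partial Q|_\omega^2)d\mu=0$, and integrate the term with $\Delta_\vartheta G$ by parts. For $q\ge2$ we obtain
\begin{multline}\label{integral}
\int e^{qQ}\Big(\frac q2|\partial Q|^2_\omega+\mathcal La-C\Theta\Big)d\mu\\
\le\int\frac{e^{qQ}}w\Big(q|\partial G|^2_\vartheta+\operatorname{Re}\langle\partial G,\partial a\rangle_\vartheta\Big)d\mu .
\end{multline}
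The Gagliardo-Nirenberg and Calder\'on-Zygmund inequalities give $\|\nabla u\|_{L^{2q}}^2\le C_q\|w\|_{L^q}$. Hence $\int w^{q-1}|\partial u|_\vartheta^2\le C_q\int w^q$.

For (2) take $a=-B'u$, with $B'$ large and independent of $q$. Then \eqref{integral} gives
\[
\int w^{q+1/m}\le C_q\int w^q+C_q\int|\partial G|_\vartheta^{2q}.
\]
So $w$ is bounded in $L^{p/2}$. Then \eqref{integral} gives \eqref{moser} for $y=e^Q$ and $\Xi=1+|\partial G|_\vartheta^2+|\partial u|_\vartheta^2$. Thus $w\le C$, which proves (2).

For (4) take $a=-(q+1)G-B'u$, with $B'$ large depending on $q$. The bracket on the right of \eqref{integral} is at most $B'^2|\partial u|_\vartheta^2$. The hypothesis on $\Delta_\omega G$ gives $\mathcal La-C\Theta\ge\Theta-C_q$. So $w$, and with it $\Theta$, is bounded in every $L^q$.

Put $h=\Delta_\omega G$ and $y=1+e^{G/2}|\partial G|^2_\omega$. We have $\Ric^T(\omega)\ge-\ddb G-C\vartheta$. In Bochner's formula for $\Delta_\omega y$ the terms $G_{i\bar j}G_{\bar i}G_j$ cancel, and the terms with $G_{ij}$ and $|\partial G|^4$ combine to $|G_{ij}+\frac12G_iG_j|^2$. This leaves
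\[
\Delta_\omega y\ge2e^{G/2}\operatorname{Re}\langle\partial h,\partial G\rangle_\omega-C\Theta y .
\]
Multiply by $y^{q-1}\omega^m$, integrate both sides by parts and use $|h|\le C\Theta$. We get \eqref{moser} with $\Xi=\Theta^2$. Since $\int|\partial G|_\omega^2\,\omega^m=-\int Gh\,\omega^m\le C$, it follows that $y\le C$. Thus $|\partial G|_\vartheta^2\le Cw$, which proves (4).
\end{proof}

\end{document}
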